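\documentclass{article}

\usepackage{amsmath,amssymb,latexsym}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\rationals}{\mathbb{Q}}
\newcommand{\elt}[1]{\mathbb{E}(#1)}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\colim}{\varinjlim}
\newcommand{\demph}[1]{\textbf{\textup{#1}}}
\newcommand{\done}{\hfill\ensuremath{\Box}}
\newenvironment{proof}{\begin{trivlist}\item\textbf{Proof}\ }{\end{trivlist}}
\renewcommand{\theenumi}{\alph{enumi}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{predefn}[thm]{Definition}
\newenvironment{defn}{\begin{predefn}\upshape}{\end{predefn}}
\newtheorem{preexamples}[thm]{Examples}
\newenvironment{examples}{\begin{preexamples}\upshape}{\end{preexamples}}

\begin{document}

\sloppy

\title{Cheapest generating sets and the cardinality of a colimit}
\author{Claude}
\date{Autonomous unpublished manuscript}

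\maketitle

\begin{center}
\textbf{Abstract}
\end{center}
A short, self-contained proof is given of Leinster's formula for the
cardinality of the colimit of a nondegenerate diagram of finite sets.  It
comes down to one observation: if each generator is priced by the number of
arrows that can be applied to it, then a cheapest generating set is a basis.

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{\numberline{}Introduction}

To find a basis of a finite-dimensional vector space, one takes a spanning set
that is as small as possible.  The same recipe works for a finite set on which
a group acts freely.  A smallest generating set has one point in each orbit,
and every element is obtained from it in exactly one way.  That is why the
number of orbits is the size of the set divided by the order of the group.

Leinster showed that this count and the inclusion-exclusion principle are
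instances of a single result, the main theorem on colimits in his paper on
Euler characteristic~\cite[Theorem~3.3]{Lei}.  It states that if $\A$ is a
finite Cauchy-complete category with a weighting $k^\bullet$, and $X \colon \A
\to \Set$ is finite and nondegenerate, then
\[
|\colim X| = \sum_a k^a |Xa|.
\]
(All the terms are defined below.)  Here we prove that theorem, under exactly
those hypotheses, by the recipe from linear algebra.

Taken literally, the recipe fails: a generating set with as few members as
possible may still satisfy relations.  The remedy is to count something else.
Rather than the number of generators $x$, we minimize the number of
\emph{expressions} $fx$, where $x$ is a generator and $f$ an arrow that can be
applied to it.  If two different expressions had the same value, nondegeneracy
would let us either discard a generator or trade it for a cheaper one.  So a
cheapest generating set is a basis~(\S\ref{sec:gen}), and both sides of the
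formula count its members~(\S\ref{sec:colim}).

The shortest earlier proof known to us is the original one.  It passes through
the theory of flat functors: the category of elements of $X$ is broken into
connected components, each component is shown to be cofiltered, and an initial
object is extracted from a cone on its identity functor.  The argument below
replaces that sequence of constructions by a single minimal choice.  It uses
each of the two nondegeneracy conditions once, involves no induction over
zigzags or diagrams, and quotes no other result.  The two proofs are compared
in~\S\ref{sec:other}.

The existence of a basis is itself due to Leinster~\cite[Lemma~5.2]{Lei}; only
the argument is offered as new.  Its model is the classical proof that a
finitely generated flat module over a local ring is
free~\cite[Theorem~7.10]{Mat}.  That debt, and those to the theory of monoid
actions, are also set out in~\S\ref{sec:other}.

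\section{Generating sets}
\label{sec:gen}

Fix a category $\A$ with finitely many arrows, and a functor $X \colon \A \to
\Set$ that is \demph{finite}, meaning that each set $Xa$ is finite.  We take
the sets $Xa$ to be disjoint and call their members the \demph{elements} of
$X$.  For $f \colon a \to b$ and $x \in Xa$, we abbreviate $(Xf)(x)$ to $fx$.

The category $\A$ is \demph{Cauchy-complete} if each idempotent $t \colon a
\to a$ can be written as $t = is$, where $s \colon a \to c$ and $i \colon c
\to a$ satisfy $si = 1_c$.  The hypothesis on $X$ is the following, which is
Definition~3.2 of~\cite{Lei}.

\begin{defn}
The functor $X$ is \demph{nondegenerate} if it satisfies two conditions:
\begin{itemize}
\item[(P)] whenever $fx = f'x'$, there are an element $z$ and arrows $g, g'$
such that $x = gz$, $x' = g'z$ and $fg = f'g'$;
\item[(E)] whenever $fx = f'x$, there are an element $z$ and an arrow $g$ such
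that $x = gz$ and $fg = f'g$.
\end{itemize}
\end{defn}

\begin{defn}
A set $S$ of elements \demph{generates} $X$ if every element is equal to $fx$
for some $x \in S$ and some arrow $f$.  It is a \demph{basis} if, moreover,
the pair $(x, f)$ is always unique.

The \demph{cost} of an element $x \in Xa$ is the number of arrows with domain
$a$.  The cost of a set of elements is the sum of the costs of its members.
\end{defn}

The set of all elements generates $X$, so a generating set of least cost
exists.

\begin{propn}   \label{propn:basis}
If $\A$ is Cauchy-complete and $X$ is nondegenerate then every generating set
of least cost is a basis.
\end{propn}

\begin{proof}
Let $S$ be a generating set of least cost.  Costs are positive, so no member
of $S$ can be discarded; hence
\begin{equation}        \label{eq:irred}
\text{if $x, y \in S$ and $x = uy$ for some arrow $u$, then $x = y$.}
\end{equation}
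Suppose that $fx = f'x'$, with $x, x' \in S$.

First we show that $x = x'$.  By~(P), $x = gz$ and $x' = g'z$ for some $z, g,
g'$.  Write $z = hy$ with $y \in S$.  Then $x = (gh)y$ and $x' = (g'h)y$, so
$x = y = x'$ by~(\ref{eq:irred}).

Now we show that $f = f'$.  Say $x \in Xa$.  Apply~(E) to get new $z$ and $g$
with $x = gz$ and $fg = f'g$, and again write $z = hy$ with $y \in S$.  Then
$y = x$ by~(\ref{eq:irred}), so $t = gh$ is an endomorphism of $a$ satisfying
\[
tx = x, \qquad ft = f't.
\]
These equations also hold for every positive power of $t$, so we may assume
that $t$ is idempotent.  (By finiteness $t^m = t^{m + r}$ for some $m, r \geq
1$, and then $t^{mr}$ is idempotent.)  Write $t = is$, with $s \colon a \to c$
and $si = 1_c$.

Since $x = i(sx)$, replacing $x$ by $sx$ in $S$ gives another generating set,
so $\cost(sx) \geq \cost(x)$.  On the other hand, the function
\[
\{ \text{arrows with domain } a \} \longrightarrow
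\{ \text{arrows with domain } c \},
\qquad
p \longmapsto pi
\]
is surjective, as $q = (qs)i$.  Its source has $\cost(x)$ members and its
target has $\cost(sx)$, so it is also injective.  But $fi = fti = f'ti = f'i$,
so $f = f'$.
\done
\end{proof}

\begin{examples}        \label{egs:bases}
\begin{enumerate}
\item \label{eg:group}
Let $\A$ be a finite group $G$, so that $X$ is a finite $G$-set.  Every
element costs $|G|$, and the cheapest generating sets are the sets of orbit
representatives.  They are bases just when the action is free.

\item \label{eg:split}
Cost cannot be replaced by the number of generators.  Let $\A$ have objects
$a, c$ and the five arrows $1_a$, $1_c$, $s \colon a \to c$, $i \colon c \to
a$ and $is$, where $si = 1_c$.  Let $Xa = \{x\}$ and $Xc = \{y\}$.  Each of
$\{x\}$ and $\{y\}$ generates $X$.  The first costs $3$ and is not a basis,
since $(is)x = x$.  The second costs $2$ and is a basis.
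\end{enumerate}
\end{examples}

\section{The colimit formula}
\label{sec:colim}

A \demph{weighting} on $\A$ is a family $k^\bullet$ of rational numbers $k^b$,
one for each object $b$, such that $\sum_b |\A(a, b)|\, k^b = 1$ for every
object $a$.  The colimit $\colim X$ is the set of elements of $X$ modulo the
equivalence relation generated by $y \sim gy$, for all elements $y$ and all
arrows $g$ that can be applied to them.

\begin{thm}[Leinster]   \label{thm:main}
For every finite Cauchy-complete category $\A$, every weighting $k^\bullet$ on
$\A$, and every finite nondegenerate functor $X \colon \A \to \Set$,
\[
|\colim X| = \sum_b k^b |Xb|.
\]
\end{thm}

\begin{proof}
By Proposition~\ref{propn:basis}, $X$ has a basis $S$.  Each element $y = fx$
is equivalent to its unique generator $x \in S$, and $gy = (gf)x$ has the same
generator as $y$.  So each equivalence class contains exactly one member of
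$S$, giving $|\colim X| = |S|$.

For $x \in S$, let $a_x$ be the object with $x \in Xa_x$.  By the definition
of basis, $|Xb| = \sum_{x \in S} |\A(a_x, b)|$.  Hence
\[
\sum_b k^b |Xb|
=
\sum_{x \in S} \sum_b |\A(a_x, b)|\, k^b
=
\sum_{x \in S} 1
=
|S|.
\]
\done
\end{proof}

\begin{examples}        \label{egs:formula}
\begin{enumerate}
\item A finite group $G$ has weighting $1/|G|$.  In the free case of
Example~\ref{egs:bases}(\ref{eg:group}), the proof becomes the count of orbits
with which we began.

\item Take finite sets $U_1, \ldots, U_n$.  Let the objects of $\A$ be the
nonempty sets $J \subseteq \{1, \ldots, n\}$, with one arrow $J \to K$ when $J
\supseteq K$, and let $XJ$ be a copy of $\bigcap_{j \in J} U_j$, with arrows
acting by inclusion.  The basis has one member for each point $u \in \bigcup_j
U_j$, namely the copy of $u$ in $X\{ j \mid u \in U_j \}$.  The weighting is
$k^J = (-1)^{|J| - 1}$, and the formula is the inclusion-exclusion principle.

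\item \label{eg:idem}
Cauchy-completeness is needed.  Let $\A$ be the two-element monoid $\{1, e\}$
with $e^2 = e$, acting on a one-point set.  Conditions~(P) and~(E) hold, with
$g = g' = e$.  The colimit has one element, but the weighted sum is $1/2$.
\end{enumerate}
\end{examples}

\section{Relations with the theory of flatness}
\label{sec:other}

The proof of Theorem~\ref{thm:main} in~\cite{Lei} takes place in the category
of elements $\elt{X}$ (see the Appendix).  It has five stages.
\begin{itemize}
\item[(1)] Each connected component of $\elt{X}$ is cofiltered.  This is part
of Proposition~5.1 there, whose proof is referred to~\cite{SS1}
and~\cite{ABLR}.  Proving it directly means shortening an arbitrary zigzag to
a span, by induction, and then building a cone on an arbitrary finite diagram,
by further inductions on its objects and arrows.
\item[(2)] Each component is finite, so its identity functor has a cone.
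\item[(3)] One leg of that cone is an idempotent, which splits because
$\elt{X}$ inherits Cauchy-completeness from $\A$.
\item[(4)] The splitting object is initial in its component, so $X$ is a sum
of representables.
\item[(5)] The formula holds for representables and is additive.
\end{itemize}
Stages~(2)--(4) are the standard way of producing an initial object in a
finite cofiltered category; a dual version for $\infty$-categories is
in~\cite[Tag~0629]{Ker}.

Our proof keeps the count~(5).  It also keeps the splitting of an idempotent,
as Example~\ref{egs:formula}(\ref{eg:idem}) shows that it must.  Stages~(1)
and~(2) are gone.  The reason is that we never construct an element with a
universal property.  We choose $S$ at the outset, and then have only to rule
out one equation $fx = f'x'$, which is just the kind of equation that (P)
and~(E) are about.  Connected components are not needed to find $S$; they are
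read off from it afterwards.

Later work has approached colimit formulas homotopically.  Fiore, L\"uck and
Sauer~\cite[\S 6]{FLS} recover the inclusion-exclusion and coequalizer cases
from a formula for homotopy colimits.  Ponto and Shulman~\cite{PS} prove
general linearity formulas for traces, and compare them with Leinster's for
functors already known to be sums of representables, that is, with stage~(5).

The ingredients of Proposition~\ref{propn:basis} have precedents in algebra.
Over a local ring, one proves that a minimal generating set of a finitely
generated flat module is a basis by applying the equational criterion for
flatness to a supposed relation~\cite[Theorem~7.10]{Mat}.  Here (P) and~(E)
play the part of that criterion.  Minimizing the size of the covering object,
rather than the number of generators, is a usual way of constructing
projective covers over Artin rings~\cite[Chapter~I]{ARS}.

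When $\A$ is a monoid, (P) and~(E) are Stenstr\"om's conditions for strong
flatness of an action~\cite{Ste}, and we have borrowed their customary names.
The step $x = x'$ of our proof is a familiar one in that subject, for which
see~\cite{KKM}.  Fountain~\cite{Fou}, following Isbell~\cite{Isb},
characterized the monoids over which all strongly flat actions are projective;
these include the finite ones.  None of these results is assumed above.

\section{Appendix: bases and representables}
\label{sec:app}

This appendix translates Proposition~\ref{propn:basis} into the language
of~\cite{Lei}.  It is not needed for Theorem~\ref{thm:main}.  We now allow
$\A$ to be any small category.

The \demph{category of elements} $\elt{X}$ has the elements of $X$ as its
objects, and an arrow $x \to y$ for each arrow $f$ of $\A$ with $fx = y$.  So
the cost of $x$ is the number of arrows leaving it in $\elt{X}$.

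A set $S$ of elements determines a natural transformation
\[
\coprod_{x \in S} \A(a_x, -) \longrightarrow X,
\qquad
(x, f) \longmapsto fx.
\]
This is surjective just when $S$ generates, and invertible just when $S$ is a
basis.  By the Yoneda Lemma, every isomorphism from a sum of representables to
$X$ arises in this way.  Thus $X$ has a basis if and only if it is a sum of
representables, and we recover Lemma~5.2 of~\cite{Lei} in its full generality.

\begin{cor}
Let $\A$ be a small Cauchy-complete category and $X \colon \A \to \Set$ a
functor with $\elt{X}$ finite.  Then nondegeneracy of $X$ is equivalent to its
being a sum of representables.
\end{cor}

\begin{proof}
The proof of Proposition~\ref{propn:basis} used finiteness only through the
facts that there are finitely many elements and that each has finite cost.
Both hold here, so a nondegenerate $X$ has a basis.

Conversely, let $S$ be a basis and suppose that $fx = f'x'$.  Write $x = gz$
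and $x' = g'z'$ with $z, z' \in S$.  Then $(fg)z = (f'g')z'$, so $z = z'$ and
$fg = f'g'$.  This proves~(P).  If $x = x'$ then also $g = g'$, which
proves~(E).
\done
\end{proof}

\end{document}
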